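# Block counts of Ξ-coalescents that stay infinite: the exact condition for a scaling limit, and almost sure convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möhle and Vetter proved that, under a regularity condition and a curvature condition, the centred logarithm of the block counting process of a Ξ-coalescent converges in law to an Ornstein–Uhlenbeck type process. Among all Ξ-coalescents that stay infinite, we determine exactly those for which a limit in Skorohod space exists under some deterministic centring. Regularity is necessary, but the curvature condition is not. Whenever a limit exists, convergence with the natural centring holds almost surely and locally uniformly in time. We also prove an approximation valid for every Λ-coalescent that stays infinite, and a Gaussian limit theorem for a class of non-regular coalescents.

## 1. Introduction

### Setting

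Let $\Xi\neq0$ be a finite measure on $\Delta=\{u_1\ge u_2\ge\dots\ge0:\ |u|:=\sum_i u_i\le1\}$. Put $a=\Xi(\{0\})$ and $\nu(du)=1_{\{u\ne0\}}\Xi(du)/\sum_iu_i^2$.

Let $\Pi$ be the Ξ-coalescent started from singletons [S], and let $N^{(n)}_t$ be the number of blocks of $\Pi_t$ that meet $\{1,\dots,n\}$. All the $N^{(n)}$ thus live on one probability space. The coalescent *stays infinite* if almost surely $N_t^{(n)}\to\infty$ for every $t$.

For $x\ge1$ define
$$\gamma(x)=a\binom x2+\int\sum_i\big((1-u_i)^x-1+xu_i\big)\,\nu(du),\qquad g(x)=\frac{\gamma(x)}x .$$
Put $\beta(y)=g(e^y)$ for $y\ge0$ and $\beta(y)=0$ for $y<0$. Define $v(x,t)$ by $\int_{v(x,t)}^x dr/\gamma(r)=t$, with $v(1,t)=1$. We write $\|f\|_T=\sup_{t\le T}|f(t)|$, and $D$ for the space $D_{\mathbb R}[0,\infty)$ with the $J_1$ topology.

We use the condition
$$a=0,\qquad \nu(|u|=1)=0,\qquad \int|u|^2\,\nu(du)<\infty. \tag{R}$$
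Its last part is Limic's regularity condition [L]. Under (R), the Poisson process driving $\Pi$ defines a Lévy process $M$, given in (3) below, with characteristic exponent
$$\psi(\lambda)=\int\big((1-|u|)^{i\lambda}-1+i\lambda|u|\big)\,\nu(du).$$

### Known results

For coalescents with dust, $N^{(n)}/n$ converges to the frequency of singletons [GaM]. For the Bolthausen–Sznitman coalescent, $N_t^{(n)}/n^{e^{-t}}$ converges almost surely for fixed $t$ [GoM, BB], and in law as a process [M]. The convergence in law was extended in [MV1] to Λ-coalescents close to the Bolthausen–Sznitman coalescent.

The most general result I know is Theorem 1 of Möhle and Vetter [MV2]. It states that if (R) holds and
$$x\gamma''(x)\to\kappa\in[0,\infty),\tag{1}$$
then $\log N^{(n)}-\log v(n,\cdot)$ converges in law in $D$ to
$$X_t=\int_0^te^{-\kappa(t-s)}\,dM_s .$$

### New results

Define the conditions, as $y\to\infty$,
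$$(\mathrm C_\kappa),\ 0<\kappa\le\infty:\quad \frac{\beta(y)}y\to\kappa;\qquad\qquad(\mathrm C_0):\quad\frac{\beta(y+\beta(y))}{\beta(y)}\to1 .$$
The first says that $\gamma(x)/(x\log x)\to\kappa$. The second is Beurling slow variation of $\beta$.

By [MV2, Proposition 1], condition (1) is equivalent to $\beta'(y)\to\kappa$, so it implies $(\mathrm C_\kappa)$. The converse fails (Section 9).

**Theorem 1.** *For an arbitrary finite measure $\Xi\ne0$ the following are equivalent.*

*(i) The coalescent stays infinite, and there are deterministic càdlàg functions $b_n$ such that $\log N^{(n)}-b_n$ converges in law in $D$.*

*(ii) Condition (R) holds, and $(\mathrm C_\kappa)$ holds for some $\kappa\in[0,\infty)$.*

*In that case, almost surely, for every $T$,*
$$\sup_{t\le T}\Big|\log\frac{N_t^{(n)}}{v(n,t)}-\int_0^te^{-\kappa(t-s)}\,dM_s\Big|\longrightarrow0.\tag{2}$$

The next theorem assumes no asymptotic form of $\gamma$. It covers every Λ-coalescent that stays infinite.

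**Theorem 2.** *Assume (R) and $\int_2^\infty dx/\gamma(x)=\infty$.*

*(a) For every $T$, the sequence $\|\log N^{(n)}-\log v(n,\cdot)\|_T$ is tight, and*
$$\sup_{t\le T}\Big|\,g(v(n,t))\int_{v(n,t)}^{N^{(n)}_t}\frac{dx}{\gamma(x)}-\int_0^t\frac{g(v(n,t))}{g(v(n,s))}\,dM_s\Big|\to0\quad\text{in probability}.$$

*(b) Under $(\mathrm C_\infty)$, $N_t^{(n)}/v(n,t)\to1$ in probability for each $t$.*

*(c) Suppose that for each $t$ in a dense subset of $(0,\infty)$ there are constants $b_n(t)$ such that $\log N_t^{(n)}-b_n(t)$ converges in law. Then $(\mathrm C_\kappa)$ holds for some $\kappa\in[0,\infty]$.*

Without regularity, both the centring and the size of the fluctuations change. For $x\ge1$ and $y\geq 0$ let
$$\theta_x(u)=\frac1x\sum_i\big((1-u_i)^x-1+xu_i\big),$$
$$\beta_*(y)=-\int\log(1-\theta_{e^y})\,d\nu,\qquad V(y)=\int\log^2(1-\theta_{e^y})\,d\nu .$$

**Theorem 3.** *Suppose that $a=0$, that $|u|\le c$ holds $\nu$-a.e. for some $c<1$, and that $\int|u|^2d\nu=\infty$. Suppose that $\beta_*$ satisfies $(\mathrm C_\kappa)$ with $\kappa<\infty$ and that $V$ is regularly varying with index $r$. Let $z_y^*$ solve $\dot z=-\beta_*(z)$, $z(0)=y$. Then, with $W$ a standard Brownian motion,*
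$$\Big(\frac{\log N_t^{(n)}-z^*_{\log n}(t)}{\sqrt{V(\log n)}}\Big)_{t\ge0}\Longrightarrow\Big(\int_0^te^{-\kappa(t-s)}e^{-\kappa rs/2}\,dW_s\Big)_{t\ge0}\quad\text{in }D.$$

Section 8 deduces from (2) almost sure results for the fixation line and for the small blocks of $\Pi_t$.

The proofs work pathwise rather than with generators. Comparing $\log N^{(n)}$ with a differential equation that has monotone drift is an idea from [BBL] and [L], where it is used for small times. An approximation by a drifted subordinator was used in the dust case in [KSW].

## 2. The Poisson construction

Let $a=0$. A *mark* is a point $\zeta=(u,w_1,w_2,\dots)\in\Delta\times[0,1]^{\mathbb N}$, and we put $\mu=\nu\otimes\mathrm{Leb}^{\mathbb N}$. Cut disjoint intervals of lengths $u_1,u_2,\dots$ out of $[0,1]$. Call $i\neq j$ equivalent if $w_i$ and $w_j$ lie in the same one of these intervals. Let $Y_k(\zeta)$ be the number of classes meeting $\{1,\dots,k\}$, and let $\xi_k=1-Y_k/k$. Write $\mathbb E_u$ for integration over $(w_i)$.

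Let $\pi$ be a Poisson measure with intensity $dt\,\mu(d\zeta)$. At an atom $(t,\zeta)$, list the blocks by their least elements and merge those with equivalent indices. This constructs $\Pi$ [S], and every $N^{(n)}$ jumps from its current value $k$ to $Y_k(\zeta)$. We write $\pi_t(f)$ for the integral of $f$ against $\pi$ over times in $(0,t]$, and $\tilde\pi_t(f)$ for the compensated integral.

**Lemma 4.**

*(a) $\mathbb E_u\xi_k=\theta_k(u)$, and $\xi_k\to|u|$ $\mu$-a.e.*

*(b) The map $x\mapsto\theta_x(u)$ is concave and increases from $0$ to $|u|$ on $[1,\infty)$. The function $g(x)=\int\theta_x\,d\nu$ is increasing, concave and Lipschitz, with $g(1)=0$ and $g(x)=o(x)$.*

*(c) $\int(\xi_k-\theta_k)^2\,d\mu\le2g(k)/k$.*

*Proof.* (a) The quantity $k\xi_k$ is the number of the points $w_1,\dots,w_k$ that fall in the intervals, minus the number of occupied intervals. This gives the mean. For each $i$, the number of occupied intervals is at most $i$ plus the number of points in intervals of index greater than $i$. It is therefore $o(k)$ almost surely, and the limit follows.

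(b) We have $\theta_x(u)=\sum_i\vartheta_x(u_i)$, where
$$\vartheta_x(p)=\int_0^p\big(1-(1-r)^{x-1}\big)\,dr .$$
This is concave and increasing in $x$, with derivative at most $-\int_0^p\log(1-r)\,dr\le p^2$. Moreover,
$$p-1/x\le\vartheta_x(p)\le\min(p,xp^2).\tag{$*$}$$
The claims follow, the last one by dominated convergence.

(c) Deleting $w_j$ reduces $k\xi_k$ by one if $j$ is equivalent to another index in $\{1,\dots,k\}$, and leaves it unchanged otherwise. At most $2k\xi_k$ indices are of the first kind. The Efron–Stein inequality gives $\mathrm{Var}_u(k\xi_k)\le2k\theta_k(u)$. Now integrate over $u$. ∎

Let $\phi(x)=-\log(1-x)-x$. Under (R), define
$$M_t=-\tilde\pi_t(|u|)-\pi_t(\phi(|u|)),\qquad M^n_t=-\tilde\pi_t\big(\xi_{N^{(n)}_{s-}}\big)-\pi_t\big(\phi(\xi_{N^{(n)}_{s-}})\big).\tag{3}$$
The jumps of $\log N^{(n)}$ are $\log(1-\xi)=-\xi-\phi(\xi)$, and $\int\xi_k\,d\mu=g(k)$. Hence we have the exact identity
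$$\log N^{(n)}_t=\log n-\int_0^t\beta(\log N_s^{(n)})\,ds+M^n_t.\tag{4}$$

## 3. The deterministic equation

In this section $\beta$ is any nondecreasing, locally Lipschitz function that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For $y>0$ and a càdlàg function $m$ with $m(0)=0$, let $Z_y[m]$ solve
$$Z(t)=y-\int_0^t\beta(Z(s))\,ds+m(t).$$
There is a unique global solution. Indeed, $Z-m$ solves a locally Lipschitz differential equation, and the bound $Z\le y+m$ keeps the drift locally bounded.

Put $z_y=Z_y[0]$ and
$$\rho_y(t)=\frac{\beta(z_y(t))}{\beta(y)}=\partial_yz_y(t)\in(0,1].$$
The second equality follows from $\int_{z_y(t)}^ydx/\beta(x)=t$.

We shall use the condition
$$\int_1^\infty dy/\beta(y)=\infty.\tag{G}$$
Under (G), the flow $z_y(t)$ extends to all $t\in\mathbb R$, and each map $y\mapsto z_y(t)$ is an increasing bijection of $(0,\infty)$.

For the coalescent, $z_{\log x}(t)=\log v(x,t)$, condition (G) means $\int_2^\infty dx/\gamma(x)=\infty$, and (4) reads $\log N^{(n)}=Z_{\log n}[M^n]$.

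**Lemma 5.** $\|Z_y[m]-Z_{y'}[m']\|_T\le|y-y'|+2\|m-m'\|_T$.

*Proof.* Let $\varepsilon=\|m-m'\|_T$. The function $d=(Z_y[m]-m)-(Z_{y'}[m']-m')$ is absolutely continuous. Since $\beta$ is nondecreasing, $\dot d\le0$ where $d>\varepsilon$, and $\dot d\ge0$ where $d<-\varepsilon$. Hence $\|d\|_T\le\max(|y-y'|,\varepsilon)$. ∎

**Lemma 6.** *If $\kappa<\infty$, then $(\mathrm C_\kappa)$ implies (G). Under (G), for every $\kappa\in[0,\infty]$, condition $(\mathrm C_\kappa)$ is equivalent to*
$$\rho_y(t)\to e^{-\kappa t}\quad(y\to\infty)\quad\text{for all }t>0.\tag{5}$$
*If these hold with $\kappa<\infty$, then $\beta(y)/y\to\kappa$, and both $\rho_y(t)$ and $z_y(t)/y$ tend to $e^{-\kappa t}$ locally uniformly in $t\geq 0$.*

*Proof.* Assume (G) and (5). Integrating in $y$ gives $z_y(t)/y\to e^{-\kappa t}$. For finite $\kappa$, both limits are locally uniform by monotonicity in $t$. The identity
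$$y-z_y(1)=\beta(y)\int_0^1\rho_y(s)\,ds$$
gives $\beta(y)/y\to\kappa$ in all cases. If $\kappa=0$, put $z=z_y(1)$. Then $z+\beta(z)\le y$, so $1\le\beta(z+\beta(z))/\beta(z)\le1/\rho_y(1)\to1$. This is $(\mathrm C_0)$.

For the converse we distinguish three cases.

If $0<\kappa<\infty$, then (G) is clear and $t=(1+o(1))\kappa^{-1}\log(y/z_y(t))$. This gives (5).

If $\kappa=\infty$, then $t\beta(z_y(t))\le y-z_y(t)\le y$, so $\rho_y(t)\le y/(t\beta(y))\to0$.

If $\kappa=0$, induction and monotonicity give $\beta(z+k\beta(z))\sim\beta(z)$ for each $k\in\mathbb N$. Therefore $\int_z^{z+k\beta(z)}dx/\beta(x)\to k$, which implies (G). Taking $k>t$ and $z=z_y(t)$, we get $y\le z+k\beta(z)$ for large $y$. So $\rho_y(t)\to1$. ∎

Integrals against $dm$ are defined by integration by parts. If $f:[0,t]\to[0,1]$ is continuous and nondecreasing, then $|\int_0^tf\,dm|\le2\|m\|_t$.

**Lemma 7.** *Assume $(\mathrm C_\kappa)$ with $\kappa<\infty$, and let $0<a_y=o(y)$. For every $m$, uniformly in $t\le T$,*
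$$\frac{Z_y[a_ym](t)-z_y(t)}{a_y}\longrightarrow\int_0^te^{-\kappa(t-s)}\,dm(s)\qquad(y\to\infty).$$

*Proof.* Both sides are 2-Lipschitz in $m$, so we may assume that $m$ is a step function. Call the left side $x_y(t)$. It has the same jumps as $m$.

Between jumps, both $Z_y[a_ym]$ and $z_y$ follow the flow. Both tend to infinity uniformly on $[0,T]$, by Lemmas 5 and 6. So if $m$ has no jump in $(s,t]$, the mean value theorem and Lemma 6 give
$$x_y(t)=(e^{-\kappa(t-s)}+o(1))\,x_y(s)$$
uniformly. Induction over the jumps finishes the proof. ∎

## 4. Convergence of the noise, and proof of (2)

The bias $|u|-\theta_k(u)$ may tend to zero very slowly, so the Borel–Cantelli lemma alone does not give almost sure convergence. We use monotonicity instead.

**Lemma 8.** *Let $f_n(s,\zeta)$ be deterministic, with $f_n\downarrow0$ and $f_1\in L^2(1_{[0,T]}ds\,d\mu)$. Then $\sup_{t\le T}|\tilde\pi_t(f_n)|\to0$ almost surely.*

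*Proof.* Fix $m$. Give each atom of $\pi$ an additional independent uniform label $r\in[0,1]$. For $n\ge m$ let
$$A_n=\{(s,\zeta,r):rf_m(s,\zeta)<f_n(s,\zeta)\}.$$
These sets decrease in $n$. Let $\mathcal G_n$ be generated by the labelled atoms in $A_n$. Let $J_n(t)$ be the compensated integral of $f_m1_{A_n}$ up to time $t$, with respect to the labelled process.

Independence over disjoint sets gives $J_n(t)=\mathbb E[J_m(t)\mid\mathcal G_n]$. Hence $\|J_n\|_T\le\mathbb E[\|J_m\|_T\mid\mathcal G_n]$. Doob's inequality, applied first to this reverse martingale and then in time, gives
$$\mathbb E\sup_{n\ge m}\|J_n\|_T^2\le4\,\mathbb E\|J_m\|_T^2\le16\|f_m\|_{L^2}^2 .$$
Averaging over the labels gives $\mathbb E[J_n(t)\mid\pi]=\tilde\pi_t(f_n)$. By Jensen's inequality,
$$\mathbb E\sup_{n\ge m}\sup_{t\le T}\tilde\pi_t(f_n)^2\le16\|f_m\|_{L^2}^2 .$$
The right side tends to $0$ as $m\to\infty$. ∎

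**Proposition 9.** *Assume (R) and (G). Then $\|M^n-M\|_T\to0$ in probability. If also $(\mathrm C_\kappa)$ holds with $\kappa<\infty$, then for every $\delta>0$ the convergence is almost sure along $n_j=\lceil e^{\delta j}\rceil$.*

*Proof.* Fix $K\in\mathbb N$, write $N=N^{(n)}$, and let
$$\tau_n=T\wedge\inf\{t:|\log N_t-\log v(n,t)|>K\}.$$
For $s\le\tau_n$ we have $e^{-K}v(n,s)\le N_{s-}\le e^Kv(n,s)$. Put
$$d^n(s,\zeta)=(\xi_{N_{s-}}(\zeta)-|u|)1_{\{s\le\tau_n\}},\qquad A_n=\sup_{t\le T}|\tilde\pi_t(d^n)|,\qquad B_n=\pi_T((d^n)^2).$$

*Step 1: reduction to $A_n,B_n\to0$.* Suppose that $A_n,B_n\to0$ almost surely along some subsequence.

By (R), $\pi_T(|u|^2)<\infty$, and the largest $|u|$ among the atoms up to time $T$ is less than $1$. At each of these atoms $|d^n|\le\sqrt{B_n}$. Since $\phi'(x)=x/(1-x)$, the Cauchy–Schwarz inequality gives, for large $n$ and a finite random constant $C$,
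$$\|M^n-M\|_{\tau_n}\le A_n+C\Big(\sqrt{B_n\,\pi_T(|u|^2)}+B_n\Big)\to0 .$$
On the event $\{2\|M\|_T<K\}$, Lemma 5 then gives $\|\log N-\log v(n,\cdot)\|_{\tau_n}\le2\|M^n\|_{\tau_n}<K$ for large $n$. By right-continuity this forces $\tau_n=T$.

Since $K$ is arbitrary, it suffices to prove that $A_n,B_n\to0$ for each $K$, in the relevant mode of convergence.

*Step 2: convergence in probability.* By Doob's inequality and Lemma 4,
$$\mathbb EA_n^2\le4\,\mathbb EB_n\le4T\sup_{k\ge e^{-K}v(n,T)}\Big(\frac{2g(k)}k+\int(|u|-\theta_k)^2\,d\nu\Big).$$
This tends to $0$ by (G), (R) and dominated convergence.

*Step 3: almost sure convergence.* Write $d^n=d^n_1+d^n_2+d^n_3$, where the three terms are $1_{\{s\le\tau_n\}}$ times
$$\xi_{N_{s-}}-\theta_{N_{s-}},\qquad\theta_{N_{s-}}-\theta_{v(n,s)},\qquad\theta_{v(n,s)}-|u| .$$

For $d_3^n$, apply Lemma 8 to $f_n=|u|-\theta_{v(n,s)}(u)$. Also $\pi_T(f_n^2)\to0$ almost surely by dominated convergence.

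For $i=1,2$ it suffices, by Doob's inequality, to show that $\sum_j\mathbb E\,\pi_T((d_i^{n_j})^2)<\infty$.

For $i=1$, Lemma 6 gives $g(k)=O(\log k)$ and $v(n,T)\ge n^c$ for some $c>0$ and large $n$. By Lemma 4(c) the terms of the sum decay geometrically.

For $i=2$, let $\sigma(x)=\int\theta_x^2\,d\nu$. This function is nondecreasing, and bounded by (R). Since $(q-p)^2\le q^2-p^2$ for $0\le p\le q$, we have for large $j$
$$\mathbb E\,\pi_T((d_2^{n_j})^2)\le\int_0^T\big[\sigma(e^Kv(n_j,s))-\sigma(e^{-K}v(n_j,s))\big]\,ds .$$
By Lemma 6, $\log v(n_{j+1},s)-\log v(n_j,s)\ge\frac12\delta e^{-\kappa T}$ for all large $j$ and all $s\le T$. So the intervals $[e^{-K}v(n_j,s),e^Kv(n_j,s)]$ have overlap bounded uniformly in $s$. The sum over large $j$ is therefore at most a constant times $T\sup\sigma$. ∎

**Proof of (2), and of (ii)⇒(i) in Theorem 1.** Proposition 9, Lemma 5 and Lemma 7 with $a_y=1$ give (2) along $(n_j)$.

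For $n_j\le n\le n_{j+1}$ we have $N^{(n_j)}\le N^{(n)}\le N^{(n_{j+1})}$, and likewise for $v$. Since $\rho\le1$,
$$\log v(n_{j+1},t)-\log v(n_j,t)\le\delta+o(1).$$
So the upper limit of the left side of (2) is almost surely at most $\delta$. Let $\delta\downarrow0$ and $T\uparrow\infty$ along sequences. This proves (2). Since $v(n,t)\to\infty$, statement (i) follows. ∎

## 5. Proof of Theorem 2

Assume (R) and (G). Put $\omega_K(x)=1-\beta(x-K)/\beta(x+K)$. Call a sequence $y_j\to\infty$ *flat* if $\omega_K(y_j)\to0$ for all $K\in\mathbb N$.

**Lemma 10.** *Every sequence $y_j\to\infty$ has a subsequence along which $(z_{y_j}(s))_j$ is flat for Lebesgue-a.e. $s\in\mathbb R$.*

*Proof.* For $x\ge K+1$,
$$\frac{\omega_K(x)}{\beta(x)}\le\frac1{\beta(x-K)}-\frac1{\beta(x+K)} .$$
The integral of the right side over $[K+1,\infty)$ telescopes, and is at most $2K/\beta(1)$. Hence
$$\int_{-T}^T\omega_K(z_y(s))\,ds\le\int_{z_y(T)}^\infty\frac{\omega_K(x)}{\beta(x)}\,dx\to0\qquad(y\to\infty).$$
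Extract a.e. convergent subsequences and diagonalise over $K,T\in\mathbb N$. ∎

**Proof of (a).** Tightness follows from $\|\log N^{(n)}-z_{\log n}\|_T\le2\|M^n\|_T$ and Proposition 9.

Define
$$\Psi_y[m](t)=\beta(z_y(t))\int_{z_y(t)}^{Z_y[m](t)}\frac{dx}{\beta(x)},\qquad I_y[m](t)=\int_0^t\frac{\beta(z_y(t))}{\beta(z_y(s))}\,dm(s).$$
The map $I_y$ is 2-Lipschitz. By concavity, $g(x)/(x-1)$ is nonincreasing, so $\beta(x+1)=O(\beta(x))$. With Lemma 5, this shows that $\Psi_y$ is Lipschitz on each ball $\{\|m\|_T\le K\}$, uniformly for large $y$. By Proposition 9 it therefore suffices to prove
$$\|\Psi_y[M]-I_y[M]\|_T\to0\quad\text{in probability as }y\to\infty.\tag{6}$$

Given $y_j\to\infty$, pass to a subsequence as in Lemma 10, and let $F$ be the set of times $s$ for which $(z_{y_j}(s))_j$ is flat. The complement of $F$ is a deterministic null set, so almost surely $F$ contains all jump times of $M$. Since $F$ is dense, the path of $M$ on $[0,T]$ is a uniform limit of step functions that jump only in $F$. It is enough to treat such a step function $m$.

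Write $z=z_{y_j}$ and $Z=Z_{y_j}[m]$. The quantity $\int_{z(t)}^{Z(t)}dx/\beta(x)$ is constant between jumps. At a jump time $s$, flatness and $|Z-z|\le2\|m\|_T$ show that it changes by
$$(1+o(1))\,\frac{m(s)-m(s-)}{\beta(z(s))}.$$
Multiply by $\beta(z(t))\le\beta(z(s))$ and sum over the jumps $s\le t$. This gives $\|\Psi_{y_j}[m]-I_{y_j}[m]\|_T\to0$, and (6) follows. ∎

**Proof of (b).** For $s<t$, the integrand of $I_y[M](t)$ is $\rho_{z_y(s)}(t-s)$. It is at most $1$, and tends to $0$ by Lemma 6. So $I_y[M](t)\to0$ in probability, as its characteristic function shows. By (a), $\Psi_{\log n}[M^n](t)\to0$ in probability.

For $\|m\|_T\le K$ and large $y$ we have $|\Psi_y[m]|\ge c_K|Z_y[m]-z_y|$ with $c_K>0$, again because $\beta(x+1)=O(\beta(x))$. This proves (b). ∎

**Proof of (c).** Let $\mathcal T$ be the dense set of times. For $s\geq 0$ put
$$r_y(s)=\frac{\beta(y)}{\beta(z_y(-s))}=\rho_{z_y(-s)}(s).$$
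This is nonincreasing in $s$, with values in $(0,1]$. We show that it converges as $y\to\infty$.

*Step 1: flat sequences.* Let $(y_j)$ be flat; such sequences exist by Lemma 10. Let $t\in\mathcal T$ and $n_j=\lceil\exp z_{y_j}(-t)\rceil$. Apply (6) with starting point $z_{y_j}(-t)$. Together with Proposition 9, Lemma 5 and flatness, it gives
$$\log N_t^{(n_j)}-y_j-\int_0^tr_{y_j}(t-s)\,dM_s\to0\quad\text{in probability}.$$

Let $\chi_t$ be the characteristic function of the limit law at time $t$. Let $q=-\operatorname{Re}\psi$, so that $0\le q(\lambda)\le C(1+\lambda^2)$. The modulus of a characteristic function does not depend on the centring. Therefore
$$\int_0^tq(\lambda r_{y_j}(s))\,ds\to-\log|\chi_t(\lambda)| .$$
Integrating against $e^{-\lambda}d\lambda$ on $(0,\infty)$, we get by dominated convergence
$$\int_0^tQ(r_{y_j}(s))\,ds\to\Theta(t),\qquad\text{where}\quad Q(r)=\int\frac{r^2\log^2(1-|u|)}{1+r^2\log^2(1-|u|)}\,\nu(du).$$
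The limit $\Theta(t)$ does not depend on the flat sequence, and $Q$ is continuous and strictly increasing on $[0,1]$.

It follows that all Helly limits of $(r_{y_j})$, for all flat sequences, agree almost everywhere. So there is one nonincreasing function $r$ such that $r_{y_j}(t)\to r(t)$ for every flat sequence and every continuity point $t>0$ of $r$.

*Step 2: arbitrary sequences.* Given $y_j\to\infty$, pass to a subsequence as in Lemma 10. For a.e. $\varepsilon\in(0,t)$, both $y_j^-=z_{y_j}(\varepsilon)$ and $y_j^+=z_{y_j}(-\varepsilon)$ are flat sequences. Moreover,
$$r_{y_j^-}(t+\varepsilon)\le r_{y_j}(t)\le r_{y_j^+}(t-\varepsilon),$$
because the three ratios have the same denominator. Let $j\to\infty$ and then $\varepsilon\to0$. This shows that $r_y(t)\to r(t)$, or equivalently $\rho_y(t)\to r(t)$, at every continuity point $t>0$.

*Step 3: identification.* We have $\rho_y(s+t)=\rho_y(s)\rho_{z_y(s)}(t)$, and every positive number is a sum of two continuity points of $r$. So $\lim_y\rho_y(t)$ exists for all $t>0$. The limit is multiplicative and takes values in $[0,1]$, so it equals $e^{-\kappa t}$ for some $\kappa\in[0,\infty]$. Lemma 6 gives $(\mathrm C_\kappa)$. ∎

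## 6. Necessity

**Proposition 11.** *Suppose that the coalescent stays infinite, and that $X^n=\log N^{(n)}-b_n$ is tight in $D$ for some deterministic càdlàg functions $b_n$. Then (R) and (G) hold.*

The idea is that tightness makes the effect of a jump persist for a short time. This bounds the strength of the restoring drift, and a bounded restoring drift cannot contain noise of unbounded variance.

*Proof.* *Step 1: the easy conditions.* In state $k$, the mean rate of decrease of the block count is $\gamma(k)$, and $\gamma$ is increasing. So the generator applied to $k\mapsto\sum_{j=2}^k1/\gamma(j)$ is at most $-1$ for $k\ge2$. The mean time for $N^{(n)}$ to reach $1$ is thus at most $\sum_{j\ge2}1/\gamma(j)$.

Since the coalescent stays infinite, this sum diverges (compare [S, Proposition 32]). Hence (G) holds and $a=0$.

Almost surely no atom of $\pi$ occurs at a discontinuity of any $b_n$. By Lemma 4(a), almost surely, at every atom $(s,\zeta)$,
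$$X^n_s-X^n_{s-}\to\log(1-|u|).\tag{7}$$
Since $\|X^n\|_1$ is tight, $\nu(|u|=1)=0$. It remains to show that $\int|u|^2d\nu<\infty$.

*Step 2: a displacement persists.* Choose $c\in(0,\frac14)$ and a set $B\subset\{2c\le|u|\le1-2c\}$ with $0<\nu(B)<\infty$. Add to $\pi$ one independent atom $(S,\zeta)$, with $S$ uniform on $[0,1]$ and $\zeta$ of law $\mu(\cdot\mid u\in B)$. Let $N^{+,n}$ be the resulting block count, and let $X^{+,n}=\log N^{+,n}-b_n$.

By the Mecke formula, the law of the enlarged point process has density $\pi_1(1_{\{u\in B\}})/\nu(B)$ with respect to the law of $\pi$. This density does not depend on $n$, so $(X^{+,n})$ is also tight.

We use the standard tightness criterion [EK, Section 3.7]. Given $\varepsilon,\eta>0$, there is $\delta_0>0$ with the following property for each of these processes. With probability at least $1-\varepsilon$, the interval $[0,3)$ is covered by consecutive intervals $[t_{i-1},t_i)$, starting at $0$ and of length greater than $\delta_0$, on each of which the path oscillates by at most $\eta$.

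Take $\eta<c$ and $\delta\le\min(\delta_0,1)$.

- The process $X^n$ is independent of $S$. So $[S,S+\delta]$ lies within a single one of its intervals, outside a further event of probability at most $3\delta/\delta_0$.
- The jump of $X^{+,n}$ at $S$ tends to $\log(1-|u|)\le-2c$. Once this jump exceeds $\eta$ in size, $S$ must be one of the points $t_i$. Then $[S,S+\delta]$ again lies within a single interval.

Thus both $X^n$ and $X^{+,n}$ oscillate by at most $\eta$ on $[S,S+\delta]$, with probability tending to $1$ as $n\to\infty$ and then $\delta\to0$.

Now $N^{+,n}/N^{(n)}=\exp(X^{+,n}-X^n)$, and at time $S$ this ratio tends to $1-|u|\in[2c,1-2c]$. Take $\eta$ small, and condition on the added atom and on $\pi$ up to time $S$. Since $N_S^{(n)}\to\infty$, the Markov property gives the following. For every sufficiently small $\delta$, there are pairs $k\le l$, with $l$ arbitrarily large, such that
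$$\mathbb P\big(N^{(k)}_t/N_t^{(l)}\in[c,1-c]\text{ for all }t\le\delta\big)\ge0.9.\tag{8}$$
By the same tightness criterion, we can fix such a $\delta$ so that also, for all $l$,
$$\mathbb P\big(\|X^l-X_0^l\|_\delta\le\tfrac12\log2\big)\ge0.95.\tag{9}$$

*Step 3: the restoring drift is bounded.* Put $h(1)=0$ and $h(l)=l\,(g(l)-g(l-1))$ for $l\ge2$. We claim that when the coupled chains are in a state $(k,l)$ with $k\le l$, their ratio $R=k/l$ has drift at least $R(1-R)h(l)$.

Let $l\ge2$. Condition on the class sizes of the partition that a mark induces on $\{1,\dots,l\}$, and let $J$ be the number of classes of size at least two. By exchangeability, we may treat $\{1,\dots,k\}$ as a uniform random $k$-subset. It meets a given singleton class with probability $R$, and a given larger class with probability at least $1-(1-R)^2$.

So the conditional mean of $Y_k$ is at least $RY_l+R(1-R)J$. Also $Y_l\le l-1$ whenever $J>0$. Hence
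$$\mathbb E_u[Y_k/Y_l]-R\ge R(1-R)\,\frac{\mathbb E_uJ}{l-1}.$$
Finally,
$$\mathbb E_uJ=\sum_il(l-1)\int_0^{u_i}r(1-r)^{l-2}\,dr=l(l-1)\big(\theta_l(u)-\theta_{l-1}(u)\big).$$
Integrating against $\nu$ proves the claim.

The ratio $R_t=N_t^{(k)}/N_t^{(l)}$ lies in $[0,1]$, so Dynkin's formula gives
$$\mathbb E\int_0^\delta R_t(1-R_t)h(N_t^{(l)})\,dt\le1 .$$
Let $H_t=\int_0^th(N_s^{(l)})\,ds$ and $C=20/c$. On the event in (8) we have $R_t(1-R_t)\ge c/2$. For the values of $l$ in (8), Markov's inequality therefore yields
$$\mathbb P(H_\delta\le C)\ge0.8.\tag{10}$$

*Step 4: the variance is bounded.* For such an $l$, let $N,N'$ be independent copies of $N^{(l)}$, with corresponding integrals $H,H'$. Let
$$\tau=\delta\wedge\inf\{t:N_t/N'_t\notin[\tfrac12,2]\ \text{ or }\ H_t+H'_t>2C\}.$$
By (9) and (10), $\mathbb P(\tau=\delta)\ge\frac12$.

Consider the function $f(j,j')=\min(j/j',6)$ at a state with $p=j/j'\in[\frac12,2]$. Concavity of $g$ gives $|g(j)-g(j')|\le h(j)+h(j')$. For $\xi\in[0,1)$ we have
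$$\min\big(p/(1-\xi),6\big)\ge p(1+\xi+\xi^2).$$
By Jensen's inequality, $\int\xi_{j'}^2\,d\mu\ge\sigma(j')$, where $\sigma(x)=\int\theta_x^2d\nu$ as before. So the generator of $(N,N')$ applied to $f$ is at least
$$p\,\big(-g(j)+g(j')+\sigma(j')\big)\ge\tfrac12\sigma(j')-2h(j)-2h(j').$$

Dynkin's formula gives $\frac12\mathbb E\int_0^\tau\sigma(N'_t)\,dt\le6+4C$. Since $N'$ is nonincreasing,
$$\delta\,\mathbb E\big[\sigma(N'_\delta);\,\tau=\delta\big]\le12+8C .$$
As $l\to\infty$, $N'_\delta\to\infty$ in probability. Also $\sigma(x)\uparrow\int|u|^2d\nu$. Therefore $\frac\delta2\int|u|^2d\nu\le12+8C<\infty$. ∎

**Proof of (i)⇒(ii) in Theorem 1.** Proposition 11 gives (R) and (G). Convergence in $D$ implies convergence of the marginals outside a countable set of times. So Theorem 2(c) gives $(\mathrm C_\kappa)$ for some $\kappa\in[0,\infty]$.

Suppose that $\kappa=\infty$. By Theorem 2(b) the limiting marginals are degenerate, so the limit is a deterministic càdlàg function $x$. Along a subsequence, $X^n\to x$ almost surely in $D$. The jumps of $X^n$ at continuity points of $x$ then tend to $0$. Almost surely all atoms of $\pi$ occur at such points, which contradicts (7). ∎

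## 7. Proof of Theorem 3

Extend $\beta_*$ by $0$ to the negative half-line. Its increments lie between those of $\beta$ and $(1-c)^{-1}$ times those of $\beta$. So Section 3 applies to $\beta_*$; write $Z^*_y[m]$ for the corresponding solution.

Put $y=\log n$, $N=N^{(n)}$ and $a_y=\sqrt{V(y)}$. We have
$$\int\theta_{e^y}^2\,d\nu\le V(y)\le|\log(1-c)|\,\beta_*(y)=O(y),$$
so $a_y\to\infty$ and $a_y=o(y)$.

Let $\eta_k=(\xi_k-\theta_k)/(1-\theta_k)$, so that $1-\xi_k=(1-\theta_k)(1-\eta_k)$. Then $\log N=Z^*_y[G^n+E^n]$, where
$$G^n_t=\tilde\pi_t\big(\log(1-\theta_{N_{s-}})\big),\qquad E^n_t=\pi_t\big(\log(1-\eta_{N_{s-}})\big).$$

*The error term.* Let $\tau=T\wedge\inf\{t:\log N_t<z^*_y(T)/2\}$. Each $\eta_k$ is $\mu$-integrable with integral $0$. By Lemma 4,
$$\int\eta_k^2\,d\mu\le\frac{2g(k)}{(1-c)^2k}\to0\qquad(k\to\infty).$$
Hence $\sup_{t\le\tau}|\pi_t(\eta_{N_{s-}})|$ and $\pi_\tau(\eta_{N_{s-}}^2)$ tend to $0$ in probability. Since $|\log(1-\eta)+\eta|\le\eta^2$ for $|\eta|\le\frac12$, we get $\|E^n\|_\tau\to0$ in probability.

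*The martingale.* We have $\langle G^n\rangle_t=\int_0^tV(\log N_s)\,ds\le ta_y^2$. By Doob's inequality and Lemma 5,
$$\|\log N-z_y^*\|_\tau=O_{\mathbb P}(a_y)=o_{\mathbb P}(y).$$
Lemma 6 gives $z^*_y(t)/y\to e^{-\kappa t}$ uniformly on $[0,T]$. It follows that $\mathbb P(\tau=T)\to1$, and that $(\log N_t)/y\to e^{-\kappa t}$ uniformly on $[0,T]$ in probability.

The uniform convergence theorem for regularly varying functions now gives
$$\langle G^n/a_y\rangle_t\to\int_0^te^{-\kappa rs}\,ds\quad\text{in probability}.$$
The jumps of $G^n/a_y$ are bounded by $|\log(1-c)|/a_y\to0$. By the martingale functional central limit theorem [EK, Theorem 7.1.4], $(G^n+E^n)/a_y$ converges in law to the continuous process $\int_0^\cdot e^{-\kappa rs/2}\,dW_s$.

In a Skorohod representation this convergence is locally uniform almost surely. Lemmas 5 and 7 then give the theorem. ∎

## 8. The fixation line and the small blocks

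For $s\le t$, let $F_{s,t}(n)$ be the result of applying to $n$ the maps $k\mapsto Y_k(\zeta)$ of the atoms in $(s,t]$, the latest first. Put
$$L_t^{(m)}=\sup\{n:F_{0,t}(n)\le m\}.$$
At an atom, this process jumps from $i$ to the value $j$ with $Y_j=i$ and $Y_{j+1}=i+1$. It is thus the fixation line of [H, GaM]. Let $w(\cdot,t)$ be the inverse of $v(\cdot,t)$.

**Corollary 12.** *Assume (R) and $(\mathrm C_\kappa)$ with $\kappa<\infty$.*

*(a) Almost surely, locally uniformly in $t$,*
$$\log\frac{L_t^{(m)}}{w(m,t)}\to-\int_0^te^{\kappa(t-s)}\,dM_s\qquad(m\to\infty).$$

*(b) Let $\kappa>0$, fix $t>0$, and put $\alpha=e^{-\kappa t}$. Almost surely, the number of blocks of $\Pi_t$ with frequency at least $\varepsilon$ is asymptotic to*
$$e^{X_t}\,v(1/\varepsilon,t)/\Gamma(1-\alpha)\qquad(\varepsilon\to0).$$

Part (a) strengthens [MV2, Theorem 2], which gives convergence in law under (1).

*Proof.* (a) Apply (2) to the time reversal of $\pi$ on $[0,T]$. Almost surely, uniformly in $t\le T$,
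$$\log F_{t,T}(n)-z_{\log n}(T-t)\to U_t:=\int_{(t,T]}e^{-\kappa(s-t)}\,dM_s .$$
In particular $n:=L_T^{(m)}$ is finite, and $n\ge m$. Since $F_{0,T}=F_{0,t}\circ F_{t,T}$, monotonicity gives $F_{t,T}(n)\le L_t^{(m)}<F_{t,T}(n+1)$. Hence, uniformly in $t\le T$,
$$\log L_t^{(m)}=z_{\log n}(T-t)+U_t+o(1).$$
Taking $t=0$ shows that $y':=z_{\log n}(T)$ equals $\log m-U_0+o(1)$. By Lemma 6, $\partial_yz_y(-t)\to e^{\kappa t}$ uniformly in $t\le T$. Therefore
$$z_{\log n}(T-t)=z_{y'}(-t)=\log w(m,t)-e^{\kappa t}U_0+o(1).$$
Finally, $U_t-e^{\kappa t}U_0$ is the stated limit.

(b) By (5), $v(\cdot,t)$ is regularly varying with index $\alpha\in(0,1)$. By (2), $N_t^{(n)}\sim e^{X_t}v(n,t)=o(n)$, so the frequencies of $\Pi_t$ sum to one. Given these frequencies, $N^{(n)}_t$ is the number of occupied boxes in an infinite occupancy scheme.

Karlin's strong law [GHP, Proposition 2] says that this number is almost surely asymptotic to its conditional mean. So $X_t$ is almost surely a function of the frequencies.

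For slowly varying $\ell$, [GHP, Corollary 21] says that the number of occupied boxes is almost surely asymptotic to $\Gamma(1-\alpha)n^\alpha\ell(n)$ if and only if the number of frequencies at least $\varepsilon$ is asymptotic to $\varepsilon^{-\alpha}\ell(1/\varepsilon)$. Applying this conditionally proves (b). ∎

## 9. Examples

**The condition in terms of the measure.** Let $\mathcal H(x)=\int\sum_iu_i1_{\{u_i>1/x\}}\,\nu(du)$. For $a=0$ and $K>1$, the bounds $(*)$ give
$$(1-1/K)\,\mathcal H(x/K)\le g(x)\le\int_0^1\mathcal H(x/s)\,ds\le\mathcal H(Kx)+\int_0^{1/K}\mathcal H(x/s)\,ds .$$
If either $g$ or $\mathcal H$ is $O(\log x)$, the last integral is at most $C(\log x)/K+O(1)$. Divide by $\log x$, and let $x\to\infty$ and then $K\to\infty$. For $0<\kappa<\infty$, this shows that $(\mathrm C_\kappa)$ is equivalent to $\mathcal H(x)\sim\kappa\log x$.

For Λ-coalescents the condition thus reads
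$$\int_{(\varepsilon,1]}\frac{\Lambda(du)}u\sim\kappa\log\frac1\varepsilon .$$
In contrast, (1) requires $\Lambda([0,\varepsilon])\sim\kappa\varepsilon$ [MV2, Proposition 2].

**The curvature condition is not necessary.** Let $\Lambda=\sum_{j\ge1}p^j\delta_{p^j}$ with $0<p<1$. Then $(\mathrm C_\kappa)$ holds with $\kappa=1/\log(1/p)$, so (2) holds. However, $\Lambda([0,\varepsilon])/\varepsilon$ oscillates between $p/(1-p)$ and $1/(1-p)$, so (1) fails.

The same $\gamma$ appears in Example 4 of the arXiv version of [MV2], where (1) is asserted after a sum is replaced by an integral. The oscillation shows that this step is not valid. Theorem 1 shows that the convergence claimed there is nevertheless true.

**For $\kappa=0$, the condition $\gamma(x)=o(x\log x)$ is not sufficient.** Let $p_j=\exp(-4^j)$ and $\Lambda=\sum_{j\ge1}2^jp_j\delta_{p_j}$. By $(*)$,
$$\beta(4^j-j)\sim2^j,\qquad\beta(4^j+j)\sim2^{j+1}.$$
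So $\beta(y)=O(\sqrt y)$, but $(\mathrm C_0)$ fails. By Theorem 2, $\log(N_t^{(n)}/v(n,t))$ is tight for each $t$, yet no deterministic centring gives convergence in law on a dense set of times.

**A non-regular coalescent.** Let $\nu=\sum_{j\ge1}\delta_{u^{(j)}}$, where $u^{(j)}$ has $2^j$ coordinates equal to $2^{-j-1}$ and all others zero. Examples with many equal coordinates go back to [S]. Here $\Xi$ is finite and $|u^{(j)}|=\frac12$ for all $j$, so regularity fails.

By $(*)$, $\beta_*(y)=y+O(1)$ and $V(y)=y\log2+O(1)$. Hence $z_y^*(t)=e^{-t}y+O(1)$, and Theorem 3 gives
$$\frac{\log N_t^{(n)}-e^{-t}\log n}{\sqrt{\log n}}\Longrightarrow\mathcal N\big(0,\ e^{-t}(1-e^{-t})\log2\big).$$
In this example $\beta(y)\sim y/(2\log2)$, so $v(n,t)$ does not even give the correct power of $n$.
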